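\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,times,fullpage,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{caption}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem*{charges}{Charges}
\newtheorem*{trace}{Traceability}
\newtheorem*{causality}{Causality}

\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Roots}{\mathrm{Roots}}
\newcommand{\Span}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Postponing Flaws and the Running Time of the\\ Algorithmic Lov\'{a}sz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many steps focused stochastic local search needs under the condition of the Lov\'{a}sz Local Lemma. The general convergence theorem of Achlioptas and Iliopoulos requires the condition to hold with slack $\delta>0$, and its bound can grow linearly with the number $m$ of flaws. We remove both limitations by postponing flaws at random. Suppose that every state has measure at least $2^{-n}$ and that the weights in the condition are bounded. Then, for every causality digraph, every initial state and every $\delta\ge0$, a flawless state is reached with high probability in $O(n\log m+\min\{n/\delta,\ n^3/\log^2 n\})$ steps. For $n^{11}\le m\le 2^n$ and $\delta\le1/2$ we show that no flaw-choice mechanism improves on this in the worst case by more than a constant factor.
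\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a finite set of \emph{states} and let $f_1,\ldots,f_m$ be non-empty subsets of $\Omega$, called \emph{flaws}. We identify flaws with their indices and write $U(\sigma)=\{i\in[m]:\sigma\in f_i\}$ for the flaws \emph{present} in $\sigma$. The task is to find a \emph{flawless} state, that is, one with $U(\sigma)=\emptyset$.

A focused stochastic local search algorithm draws its first state from a distribution $\theta$. In each \emph{step} a \emph{flaw-choice mechanism} picks some $i\in U(\sigma)$, and the algorithm \emph{addresses} $i$ by moving to a state $\tau$ with a prescribed probability $\rho_i(\sigma,\tau)$. The resampling algorithm of Moser and Tardos~\cite{MT} for the Lov\'{a}sz Local Lemma (LLL) has this form, and so does its extension to resampling oracles by Harvey and Vondr\'{a}k~\cite{HV}. Achlioptas and Iliopoulos~\cite{AI} analyzed such algorithms in general, using a probability measure $\mu>0$ on $\Omega$ and the two notions below. Throughout, $x(S)=\prod_{j\in S}x_j$ for a vector $x$ and a set or sequence $S$ of indices.

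\begin{charges}
The \emph{charge} of flaw $i$ is
\[
\gamma_i=\max_{\tau\in\Omega}\frac{1}{\mu(\tau)}\sum_{\sigma\in f_i}\mu(\sigma)\rho_i(\sigma,\tau)\enspace .
\]
\end{charges}

These are the charges of Achlioptas, Iliopoulos and Kolmogorov~\cite{AIK}. They never exceed those of~\cite{AI}, and for resampling oracles $\gamma_i$ is the probability of $f_i$ under $\mu$.

\begin{trace}
A mechanism is \emph{traceable} with families $\Roots(\theta),\List(1),\ldots,\List(m)\subseteq2^{[m]}$ if the sequences of flaws that it can address are encoded injectively by unordered rooted forests that carry the same labels. The roots must have distinct labels forming a member of $\Roots(\theta)$, and the children of a vertex labeled $i$ must have distinct labels forming a member of $\List(i)$.
\end{trace}

We say that positive \emph{weights} $\psi_1,\ldots,\psi_m$ satisfy the local condition with \emph{slack} $\delta\in[0,1)$ if
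\begin{equation}\label{eq:cond}
\frac{\gamma_i}{\psi_i}\sum_{S\in\List(i)}\psi(S)\le1-\delta\qquad\text{for every } i\in[m]\enspace ,
\end{equation}
and we put
\[
\xi=\max_{\sigma\in\Omega}\frac{\theta(\sigma)}{\mu(\sigma)}\enspace ,\qquad
T_0=\log_2\xi+\log_2\sum_{S\in\Roots(\theta)}\psi(S)\enspace .
\]
The following is the main result of~\cite{AI}, with the charges of~\cite{AIK}.

\begin{theorem}[\cite{AI,AIK}]\label{thm:AI}
If the mechanism is traceable and~\eqref{eq:cond} holds with $\delta>0$, then with probability at least $1-2^{-s}$ the algorithm finds a flawless state in at most $(T_0+s)/\delta$ steps.
\end{theorem}

The standard lists come from a digraph that records which flaws can create which.

\begin{causality}
A digraph $R$ on $[m]$, with loops allowed and out-neighborhoods $\Gamma(i)$, is a \emph{causality digraph} if $U(\tau)\subseteq(U(\sigma)\setminus\{i\})\cup\Gamma(i)$ whenever $\sigma\in f_i$ and $\rho_i(\sigma,\tau)>0$.
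\end{causality}

Call two distinct flaws \emph{adjacent} if $R$ has arcs between them in both directions, and let $\Ind(A)$ be the family of subsets of $A$ with no adjacent pair. For $\List(i)=2^{\Gamma(i)}$, condition~\eqref{eq:cond} is the general LLL condition. For $\List(i)=\Ind(\Gamma(i))$ it is the cluster expansion condition.

Theorem~\ref{thm:AI} can fail to give a bound polynomial in the description length of a state for two reasons. The slack may be tiny or zero, although the LLL itself needs none. Also, $T_0$ may be linear in the number of flaws present initially, and this number may be exponential. Both limitations persist in later general results, including Kolmogorov's theorem for commutative algorithms~\cite{Kol}, the point-to-set condition of Achlioptas, Iliopoulos and Sinclair~\cite{AIS}, and its dynamic version by Haeupler et al.~\cite{dyn}.

More is known under additional assumptions. In the variable setting, Moser and Tardos need no slack, and Haeupler, Saha and Srinivasan~\cite{HSS} replaced the number of flaws in the running time by the number of variables. The latter argument covers the dependency graph by one clique per variable, which has no analogue here. For resampling oracles with an undirected graph and $\theta=\mu$, Harvey and Vondr\'{a}k~\cite{HV} removed the slack and obtained $O(\sum_{i}\psi_i\cdot\sum_{j}\log(1+\psi_j))$ expected steps, where both sums run over all $m$ flaws. Their proof passes through Shearer's criterion~\cite{Shearer}, which concerns undirected graphs.

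We remove both limitations for arbitrary charges, causality digraphs and initial distributions, and we show that the resulting bound is optimal. The transitions $\rho$ are left as they are. Only the flaw choice changes.

\subsection{Removing the Slack}

Our algorithm works in rounds. Whenever the mechanism selects a flaw, a biased coin may postpone that flaw to the next round. We prove that this retains the bound of Theorem~\ref{thm:AI} and adds a second bound, of order $T_0^3/\log^2T_0$, that holds even for $\delta=0$ (Theorem~\ref{thm:main}). Without postponement the number of steps can be exponential in $T_0$.

The reason is as follows. Every flaw present at the end of a round was postponed, so there are only $O(T_0/\log T_0)$ of them. A long run that keeps passing through such bottlenecks has a tall witness forest, and tall forests have small total weight even when~\eqref{eq:cond} is tight. The last statement (Lemma~\ref{lem:tall}) is a relative of the sub-Gaussian height bounds for Galton--Watson trees of Addario-Berry, Devroye and Janson~\cite{ADJ} and Addario-Berry~\cite{AB}. Those bounds concern a single type, whereas we need constants that do not depend on the number of types.

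\subsection{Beyond Polynomially Many Flaws}

Suppose that every state has measure at least $2^{-n}$. We run one round on each of a sequence of random sets of flaws that double in size. A union bound over $\Omega$ shows that a state with few flaws in one set also has few in the next, as in the work of Haussler and Welzl~\cite{HW} and Clarkson~\cite{Clarkson} on random sampling. Postponement keeps each round short, and each round reduces the count again. For bounded weights, $O(n\log m)$ steps lead to a state from which $T_0=O(n)$ (Theorem~\ref{thm:sparse}). The method also applies under Shearer's criterion (Theorem~\ref{thm:shearer}).

\section{Statement of Results}\label{sec:results}

\subsection{Setup}

A \emph{round} on a set of flaws $J\subseteq[m]$, with rate $\eta\in[0,1/4]$, is the procedure below. A \emph{run} on $J$ draws $\sigma$ from $\theta$ and executes rounds $1,2,\ldots$ on $J$ until no flaw of $J$ is present. The mechanism may depend on the whole history of the run. The \emph{Postponing Walk} is the run on $[m]$.

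\begin{algorithm}[h]\caption*{{\bf A Round}}
\begin{algorithmic}[1]
\Procedure{Round}{$J,\eta$}
\State $X\leftarrow\emptyset$ \Comment{The flaws postponed in this round}
\While{$(U(\sigma)\cap J)\setminus X\neq\emptyset$}
  \State Let the mechanism select $i\in(U(\sigma)\cap J)\setminus X$
  \State With probability $\eta$ add $i$ to $X$; otherwise address $i$ and update $\sigma$
\EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

As in~\cite{AI}, we count steps and leave aside the cost of finding the flaw to be selected. Each selection results in a step with probability at least $3/4$. We need a version of traceability that survives postponement.

\begin{definition}\label{def:trace}
A mechanism is \emph{traceable in rounds} if the following holds for every $J$, every run on $J$, and every $t\ge0$ up to the length of the run. The first $t$ steps, each labeled by its flaw and \emph{stamped} with its round, can be made the vertices of an unordered rooted forest such that:
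\begin{enumerate}
\item The roots have distinct labels, which form a member of $\Roots(\theta)$.
\item The children of a vertex labeled $i$ have distinct labels, which form a member of $\List(i)$.
\item\label{it:wait} No vertex has a smaller stamp than its parent. Say that a vertex \emph{waits through} round $k\ge1$ if its stamp exceeds $k$, and it is a root or its parent has stamp at most $k$. For every $k$, the vertices that wait through round $k$ have distinct labels, all of which are present when round $k$ ends.
\item\label{it:inj} The labeled and stamped forest determines the sequence of flaws addressed.
\end{enumerate}
\end{definition}

For the standard lists this costs nothing. Let $\Span(\theta)$ be the set of flaws present in at least one state in the support of $\theta$. A \emph{priority mechanism} fixes an order on $[m]$ and selects the greatest eligible flaw.

\begin{proposition}\label{prop:priority}
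For every causality digraph and every $\theta$, every priority mechanism is traceable in rounds with $\Roots(\theta)=\Ind(\Span(\theta))$ and $\List(i)=\Ind(\Gamma(i))$, and hence also with $2^{\Span(\theta)}$ and $2^{\Gamma(i)}$.
\end{proposition}

These are the families used in~\cite{AI} for the recursive walk and for the simple Markov chain, respectively. We prove the proposition in Appendix~\ref{sec:forests}.

\subsection{A General Theorem}

A non-empty family of sets $\mathcal L$ is \emph{down-closed} if it contains all subsets of its members. Elements $j,k$ \emph{clash} in $\mathcal L$ if $j=k$, or if some $S$ satisfies $S\cup\{j\},S\cup\{k\}\in\mathcal L$ and $S\cup\{j,k\}\notin\mathcal L$. We measure the size of the weights by a number $\kappa\ge2$ such that
\begin{equation}\label{eq:kappa}
1+\sum_{k\text{ clashes with }j\text{ in }\List(i)}\psi_k\le\kappa\qquad\text{for all } i,j\in[m]\enspace .
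\end{equation}
For the general LLL condition this only says that $1+\psi_j\le\kappa$ for all $j$. For the cluster expansion condition the sum involves only $j$ and flaws adjacent to $j$. All implied constants in this paper are absolute.

\begin{theorem}[Main result]\label{thm:main}
Suppose that the mechanism is traceable in rounds with down-closed lists, and that~\eqref{eq:cond} and~\eqref{eq:kappa} hold with $\delta\ge0$. Let $s\ge0$ and $N\ge\max\{16,\ T_0+s+\log_2\kappa\}$. Then, with probability at least $1-2^{-s}$, the Postponing Walk with rate $\eta=N^{-1/2}$ finds a flawless state in at most
\[
\min\left\{\frac{T_0+s}{\delta},\ O\!\left(\frac{\kappa N^3}{\log^2N}\right)\right\}
\]
steps. The first term is read as $\infty$ when $\delta=0$.
\end{theorem}

\subsection{Arbitrarily Many Flaws}

From now on $n\ge2$ is an integer such that $\mu(\sigma)\ge2^{-n}$ for all $\sigma$, and $m\le2^{2^n}$. The second inequality is automatic when the flaws are distinct sets. For uniform $\mu$, one should think of $n$ as $\log_2|\Omega|$. Put
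\[
\Psi=\sum_{j\in\Span(\theta)}\min\{1,\psi_j\}\enspace .
\]
We always have $\Psi\le m$, and $\Psi\le T_0$ when $\Roots(\theta)=2^{\Span(\theta)}$.

\begin{algorithm}[h]\caption*{{\bf Sparsification}}
\begin{algorithmic}[1]
\Procedure{Sparsify}{}
\State Draw $\sigma$ from $\theta$, and let $K\ge0$ be the least integer with $\Psi\le2^Kn$
\State Let $J_K=[m]$; for $k=K,\ldots,1$ let $J_{k-1}$ be a uniformly random subset of $J_k$
\For{$k=0$ to $K-1$}
  \State Restart the mechanism at $\sigma$ and execute {\sc Round}$(J_k,\kappa^{-8})$
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sparse}
Suppose that from every initial state $\sigma$ the mechanism is traceable in rounds, with $\Roots=2^{U(\sigma)}$ and the same lists. Suppose that~\eqref{eq:cond} holds with $\delta\ge0$, and that $\kappa\ge\max\{2,1+\max_j\psi_j\}$. Then, with probability at least $1-2^{-2n}$, {\sc Sparsify} makes
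\[
O\!\left(\frac{n\log\kappa}{\delta+\kappa^{-8}}\,\log\left(2+\frac{\Psi}{n}\right)\right)
\]
steps and ends at a state $\sigma$ with $\prod_{j\in U(\sigma)}(1+\psi_j)\le\kappa^{64n}$.
\end{theorem}

Combining the two procedures gives the bound in the abstract.

\begin{theorem}\label{thm:both}
Under the hypotheses of Theorem~\ref{thm:sparse}, suppose also that the lists are down-closed and that~\eqref{eq:kappa} holds. Then {\sc Sparsify}, followed by the Postponing Walk with $N=68n\log_2\kappa$, finds a flawless state with probability at least $1-2^{-n}$ in
\[
\kappa^{O(1)}\left(n\log\left(2+\frac{\Psi}{n}\right)+\min\left\{\frac n\delta,\ \frac{n^3}{\log^2n}\right\}\right)
\]
steps. In particular, this holds for priority mechanisms under the general LLL condition and under the cluster expansion condition, for every causality digraph.
\end{theorem}

For $A\subseteq[m]$ let $Q_A(p)=\sum_{I\in\Ind(A)}(-1)^{|I|}p(I)$. A vector $p\ge0$ satisfies \emph{Shearer's criterion} if $Q_A(p)>0$ for all $A$. When it holds with slack $\delta$, the bound of~\cite{HV} is $O(\frac m\delta\log\frac1\delta)$. Here too the dependence on $m$ becomes logarithmic.

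\begin{theorem}\label{thm:shearer}
Let $R$ be a symmetric causality digraph with all loops, let $0<\delta\le1/2$, and suppose that $\gamma/(1-\delta)^2$ satisfies Shearer's criterion. Then there is a flaw-choice mechanism that, from any state, finds a flawless state with probability at least $1-2^{-n}$ in $O\big(\frac n\delta\log\frac1\delta\,\log(2+\frac mn)\big)$ steps.
\end{theorem}

\subsection{Optimality and the Role of Flaw Choice}

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, $n^{11}\le m\le2^n$ and $0\le\delta\le1/2$. There is an instance with at most $m$ flaws, with $\mu\ge2^{-n}$, and with a symmetric causality digraph having all loops, such that:
\begin{itemize}
\item The general LLL condition holds with slack $\delta$ and weights $\psi_i\le1$.
\item From some initial state, every flaw-choice mechanism makes $\Omega(n\log m+\min\{n/\delta,\ n^3/\log^2n\})$ steps with probability at least $1/2$.
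\end{itemize}
\end{theorem}

The mechanism here may be randomized and adaptive, and it may know the whole instance. Thus Theorem~\ref{thm:both} is optimal in this range for bounded $\kappa$. The instance that gives the second term has $T_0\le n+1$, so Theorem~\ref{thm:main} is also optimal as a function of $T_0$ and $\delta$.

\begin{remark}
For the standard lists, having more than $2^n$ flaws does not make the problem harder. A mechanism that knows the instance can retain one present flaw for each flawed state and ignore the rest. This preserves~\eqref{eq:cond} and leaves at most $2^n$ flaws.
\end{remark}

Appendix~\ref{sec:examples} shows that Theorems~\ref{thm:main} and~\ref{thm:both} become false if traceability in rounds is weakened to traceability, and that plain priority mechanisms do not achieve their bounds. It also shows that the exponent of $\kappa$ in Theorem~\ref{thm:main} is optimal and that Theorem~\ref{thm:shearer} is optimal up to the factor $\log(1/\delta)$. We do not determine the optimal bound for $m<n^{11}$, or the best power of $\kappa$ in Theorem~\ref{thm:both}.

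\section{Weighing Runs and Forests}

The first lemma extends the product bound of~\cite{AI,AIK} to take account of the coins.

\begin{lemma}\label{lem:run}
Consider a run with rate $\eta$. Fix flaws $W=w_1,\ldots,w_t$, round numbers $k_1\le\cdots\le k_t$, a state $\tau$, and a set $E$ of pairs $(k,j)$. Consider the event that the first $t$ steps address $W$ in these rounds and lead to $\tau$, and that for every $(k,j)\in E$ flaw $j$ is postponed in round $k$, at a time when at most $t$ steps have been made. Its probability is at most
\[
\xi\,\mu(\tau)\,\gamma(W)\,(1-\eta)^t\,\eta^{|E|}\enspace .
\]
\end{lemma}

\begin{proof}
Toss the coins in advance, using a separate sequence for each round $k$ and flaw $j$. Let $q_{k,j}$ be the number of tosses in this sequence before the first one that calls for postponement. These variables are independent, with $\Pr[q_{k,j}\ge a]=(1-\eta)^a$ and $\Pr[q_{k,j}=a]=\eta(1-\eta)^a$. Let $a_{k,j}$ be the number of $r$ with $(k_r,w_r)=(k,j)$. The event requires $q_{k,j}\ge a_{k,j}$ for all pairs, with equality on $E$. This has probability $(1-\eta)^t\eta^{|E|}$.

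Now condition on the coins. Let $\nu_r(\tau)$ be the probability that the first $r$ steps address $w_1,\ldots,w_r$ and lead to $\tau$. Then $\nu_0\le\xi\mu$ and $\nu_r(\tau)\le\sum_{\sigma\in f_{w_r}}\nu_{r-1}(\sigma)\rho_{w_r}(\sigma,\tau)$. By induction, $\nu_t\le\xi\gamma(W)\mu$.
\end{proof}

For $P\subseteq[m]$, let $\Phi(P)$ be the set of finite labeled forests that have one root for each element of $P$ and satisfy item~2 of Definition~\ref{def:trace}. For such a forest $\varphi$, let $|\varphi|$ be its number of vertices and let $\gamma(\varphi)$ be the product of the charges of their labels. The next estimate is the one underlying Theorem~\ref{thm:AI}.

\begin{lemma}\label{lem:sum}
If~\eqref{eq:cond} holds, then $\sum_{\varphi\in\Phi(P)}(1-\delta)^{-|\varphi|}\gamma(\varphi)\le\psi(P)$ for every $P$.
\end{lemma}

\begin{proof}
The sum factors over the roots, so it suffices to treat $P=\{i\}$. Let $y_i^{(g)}$ be the sum over trees with at most $g$ levels. Then $y^{(0)}=0$ and $y_i^{(g+1)}=\frac{\gamma_i}{1-\delta}\sum_{S\in\List(i)}y^{(g)}(S)$. By~\eqref{eq:cond} and induction, $y^{(g)}\le\psi$ for all $g$.
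\end{proof}

In the rest of this section we consider the Postponing Walk with a mechanism that is traceable in rounds, and we assume~\eqref{eq:cond}. Fix one forest for each initial segment of each run. The \emph{delay} $d(v)$ of a vertex is the number of rounds it waits through. The delays determine the stamps. Put
\[
\pi(d)=\prod_{v}(1-\eta)\eta^{d(v)}\enspace ,
\]
so that on a fixed forest $\pi$ is the law of independent geometric delays.

By item~\ref{it:inj}, the pair $(\varphi,d)$ determines the flaws addressed, and sorting the stamps gives their rounds. A flaw that is present when a round ends was postponed in that round. So, by item~\ref{it:wait}, the waiting vertices supply a set $E$ of $\sum_vd(v)$ distinct pairs for Lemma~\ref{lem:run}. Summing over $\tau$, we get
\begin{equation}\label{eq:forest}
\Pr[\text{the first $|\varphi|$ steps give }(\varphi,d)]\le\xi\,\gamma(\varphi)\,\pi(d)\enspace .
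\end{equation}

\begin{lemma}\label{lem:narrow}
For $h>0$, the probability that some round ends with at least $h$ flaws present is at most $2^{T_0}\eta^h$.
\end{lemma}

\begin{proof}
Let $k$ be the first such round, let $\tau$ be its final state, and let $(\varphi,d)$ describe the steps made in rounds $1,\ldots,k$. If $k>1$, then round $k$ contains a step, since otherwise round $k-1$ would also end at $\tau$. Hence $(\varphi,d)$ determines $k$: it is the largest stamp, or $1$ if $\varphi$ is empty.

No vertex waits through round $k$, so we may add to $E$ the further pairs $(k,j)$ with $j\in U(\tau)$. By Lemma~\ref{lem:run}, the outcome $(\varphi,d,\tau)$ has probability at most $\xi\mu(\tau)\gamma(\varphi)\pi(d)\eta^h$. Sum over $\tau$ and $d$, and then over $\varphi$ using Lemma~\ref{lem:sum}.
\end{proof}

\section{The Weight of Tall Forests}

We first show that a weighted sum over a small random member of a down-closed family must fluctuate.

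\begin{lemma}\label{lem:fluct}
Let $\mathcal L$ be a down-closed family on a finite set, with positive weights $\lambda_j$. Let $\kappa\ge2$, and suppose that for every $j$ the elements clashing with $j$ have total weight at most $\kappa-1$. Choose $S\in\mathcal L$ with probability proportional to $\lambda(S)$, and let $X=\sum_{j\in S}u_j$, where all $u_j\ge0$. If $\E X\le1$, then
\[
\E\left[\sqrt X\left(1+\frac1{322\,\kappa|S|}\right)\right]\le1\enspace ,
\]
where the integrand is $0$ for $S=\emptyset$.
\end{lemma}

\begin{proof}
Put $v_j=\min\{u_j,1\}$, $A=\E\sum_{j\in S}v_j^2$ and $B=\E(\sqrt X-1)^2$. We claim that $A\le20\kappa B$.

Call $j$ \emph{free} for $S$ if $j\notin S$ and $S\cup\{j\}\in\mathcal L$. In that case $\Pr[S\cup\{j\}]=\lambda_j\Pr[S]$. Define
\[
G(S)=\sum_{j\in S}v_j-\sum_{j\text{ free for }S}\lambda_jv_j\enspace .
\]
Since $\mathcal L$ is down-closed, the usual summation by parts for hard-core measures gives, for every function $g$,
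\begin{equation}\label{eq:parts}
\E[Gg]=\E\sum_{j\in S}v_j\big(g(S)-g(S\setminus\{j\})\big)
=\E\sum_{j\text{ free for }S}\lambda_jv_j\big(g(S\cup\{j\})-g(S)\big)\enspace .
\end{equation}

First take $g=G$. If $j$ and $k$ are free for $S$ but $k$ is not free for $S\cup\{j\}$, then $j$ and $k$ clash. Therefore
\[
\E G^2\le A+\E\sum_{\substack{j,k\text{ free for }S\\ j,k\text{ clash}}}\lambda_j\lambda_kv_jv_k
\le A+(\kappa-1)\,\E\sum_{j\text{ free for }S}\lambda_jv_j^2=\kappa A\enspace ,
\]
where we used $v_jv_k\le(v_j^2+v_k^2)/2$ and the symmetry of clashing.

Next take $g=\sqrt X-1$, which is increasing in $S$. If $X\le4$, then $g(S)-g(S\setminus\{j\})\ge u_j/4\ge v_j/4$ for every $j\in S$. If $X>4$, then $\sum_{j\in S}v_j^2\le X\le4g^2$. By~\eqref{eq:parts} and Cauchy--Schwarz,
\[
A\le4B+4\E[Gg]\le4B+4\sqrt{\kappa AB}\le4B+A/2+8\kappa B\enspace .
\]
As $\kappa\ge2$, this proves the claim.

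For every non-empty $S$ we have
\[
\frac{\sqrt X}{|S|}\le2(\sqrt X-1)^2+8\sum_{j\in S}v_j^2\enspace .
\]
Indeed, if $X\notin[1/4,4]$, then the first term on the right is at least $\sqrt X$. If $X\in[1/4,4]$, then either some $j\in S$ has $v_j=1$, or $\sum_{j\in S}v_j^2\ge X^2/|S|\ge\sqrt X/(8|S|)$. In both cases the second term suffices. Hence $\E[\sqrt X/|S|]\le2B+8A\le161\kappa B$. Finally, $\E\sqrt X=(1+\E X-B)/2\le1-B/2$, and the lemma follows.
\end{proof}

The \emph{height} of a forest is the largest distance from a vertex to its root.

\begin{lemma}\label{lem:tall}
Suppose that the lists are down-closed and that~\eqref{eq:cond} and~\eqref{eq:kappa} hold. For all integers $t,H\ge1$ and every $P$, the sum of $\gamma(\varphi)$ over the forests in $\Phi(P)$ with $t$ vertices and height at least $H$ is at most
\[
t\,\psi(P)\exp\left(-\frac{H^2}{400\,\kappa t}\right)\enspace .
\]
\end{lemma}

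\begin{proof}
We may assume that $P\ne\emptyset$. Let $z=e^{-1/t}$ and $\lambda_i=\sum_{\varphi\in\Phi(\{i\})}z^{|\varphi|}\gamma(\varphi)$. Then $0<\lambda_i\le\psi_i$ by Lemma~\ref{lem:sum}, and $\lambda_i=z\gamma_i\sum_{S\in\List(i)}\lambda(S)$.

Consider the branching process with roots $P$ in which a vertex labeled $i$ receives the children $S\in\List(i)$ with probability $z\gamma_i\lambda(S)/\lambda_i$. It produces $\varphi\in\Phi(P)$ with probability $z^{|\varphi|}\gamma(\varphi)/\lambda(P)$, and these probabilities sum to $1$. Let $u_i\ge1$ be the expected size of the tree grown from a root labeled $i$. Let $Z_g$ be the number of vertices at depth $g$, and let $Y_g$ be the sum of $u_i$ over their labels, with multiplicity. Since $xz^x\le t/e$ for all $x\ge0$, Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:Y0}
\lambda(P)\,Y_0=\sum_{\varphi\in\Phi(P)}|\varphi|\,z^{|\varphi|}\gamma(\varphi)\le\frac te\,\psi(P)\enspace .
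\end{equation}
Applied to singletons, this shows that every $u_i$ is finite.

Condition on the process up to depth $g$, and suppose that $Z_g>0$. Then $Y_{g+1}$ has mean $Y_g-Z_g\le Y_g$. Regard the next generation as a set of pairs (parent, label). It is drawn from a product of down-closed families, with probability proportional to the product of the $\lambda$-values of its labels. Two pairs clash only if they have the same parent and their labels clash in its list. As $\lambda\le\psi$, Lemma~\ref{lem:fluct} applies to $X=Y_{g+1}/Y_g$. It shows that
\[
M_g=\sqrt{Y_g}\ \prod_{l=1}^g\left(1+\frac1{322\,\kappa Z_l}\right)\enspace ,
\]
taken to be $0$ after extinction, is a supermartingale.

Suppose that the forest has $t$ vertices and height at least $H$. Then $Y_H\ge1$, and $\sum_{l=1}^H1/Z_l\ge H^2/t$ by Cauchy--Schwarz. Since $1+x\ge e^{0.9x}$ for $0\le x\le1/644$, we get $M_H\ge\exp(H^2/(400\kappa t))$. By Markov's inequality this event has probability at most $\sqrt{Y_0}\exp(-H^2/(400\kappa t))$. The sum in the lemma is this probability multiplied by $z^{-t}\lambda(P)=e\lambda(P)$. Now use $\sqrt{Y_0}\le Y_0$ and~\eqref{eq:Y0}.
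\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Sum~\eqref{eq:forest} over $d$ and over the forests with $t$ vertices. By Lemma~\ref{lem:sum}, the walk makes at least $t$ steps with probability at most $2^{T_0}(1-\delta)^t$. This proves the first bound.

For the second bound let $h=4N/\log_2N$, so that $\eta^h=2^{-2N}$ and $h\ge1/\eta\ge4$. Call $(\varphi,d)$ \emph{narrow} if at most $h$ vertices wait through each round. By Lemma~\ref{lem:narrow}, item~\ref{it:wait} of Definition~\ref{def:trace}, and~\eqref{eq:forest},
\begin{equation}\label{eq:split}
\Pr[\text{at least $t$ steps}]\le2^{-s-1}+\xi\sum_{P\in\Roots(\theta)}\ \sum_{\varphi\in\Phi(P),\,|\varphi|=t}\gamma(\varphi)\Pr_{d\sim\pi}[(\varphi,d)\text{ is narrow}]\enspace .
\end{equation}
Put $M=25600\,\kappa h^2$. By Lemma~\ref{lem:tall} with $H=\lceil t/(8h)\rceil$, the forests of height at least $t/(8h)$ contribute at most $t\,2^{T_0}e^{-t/M}$ to~\eqref{eq:split}.

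Now fix a forest of height less than $t/(8h)$ and draw $d$ from $\pi$. The number of vertices with positive delay is binomial with mean $\eta t$, so it is at least $\eta t/2$ except with probability $e^{-\eta t/8}$. If it is that large and $(\varphi,d)$ is narrow, then at least $\eta t/(2h)$ different rounds are waited through. Consequently the delays on the path from a root to a vertex of largest stamp add up to at least $\eta t/(2h)$.

There are $t$ paths that start at a root and descend, and each has at most $t/(8h)+1$ vertices. Also, $\E\,2^{d(v)}=(1-\eta)/(1-2\eta)\le1+2\eta$, because $\eta\le1/4$. Markov's inequality and a union bound give
\[
\Pr_{d\sim\pi}[(\varphi,d)\text{ is narrow}]\le e^{-\eta t/8}+\frac32\,t\,e^{\eta t/(4h)}\,2^{-\eta t/(2h)}\le3t\,e^{-\eta t/(12h)}\le3t\,e^{-t/M}\enspace .
\]
Together with Lemma~\ref{lem:sum}, this bounds the second term of~\eqref{eq:split} by
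\[
4t\,2^{T_0}e^{-t/M}\le8M\,2^{T_0}e^{-t/(2M)}\enspace .
\]
Since $T_0+s+\log_2M=O(N)$, this is at most $2^{-s-1}$ for some $t=O(MN)=O(\kappa N^3/\log^2N)$. \qed

\section{Proofs of Theorems~\ref{thm:sparse}--\ref{thm:shearer}}

\subsection{Proof of Theorem~\ref{thm:sparse}}

Let $\mathcal W(\sigma,J)$ be the set of flaw sequences, including the empty one, that can be addressed during an initial part of one round on $J$ started at $\sigma$. In their forests all stamps equal $1$ and all root labels lie in $U(\sigma)\cap J$. So item~\ref{it:inj} of Definition~\ref{def:trace} and Lemma~\ref{lem:sum} give
\begin{equation}\label{eq:round}
\sum_{W\in\mathcal W(\sigma,J)}(1-\delta)^{-|W|}\gamma(W)\le Z(\sigma,J):=\prod_{j\in U(\sigma)\cap J}(1+\psi_j)\enspace .
\end{equation}
This is the only consequence of traceability and of~\eqref{eq:cond} that the proof uses.

Apply Lemma~\ref{lem:run} to this round, with $\xi\le2^n$. Take first $E=\emptyset$, and then $E=\{(1,j):j\in U(\tau)\cap J\}$, where $\tau$ is the final state. Summing over $\tau$ and $W$, we obtain
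\begin{align}
\Pr[\text{the round makes at least $t$ steps}]&\le2^nZ(\sigma,J)\,e^{-(\delta+\eta)t}\enspace ,\label{eq:short}\\
\Pr[\text{the round ends with at least $h$ flaws of $J$ present}]&\le2^nZ(\sigma,J)\,\eta^h\enspace .\label{eq:few}
\end{align}
Let $L=64n$ and $\eta=\kappa^{-8}$, and call $(\sigma,J)$ \emph{light} if $Z(\sigma,J)\le\kappa^L$. We show that every round starts from a light pair.

\medskip\noindent{\bf The first round.}
Let $x_j=\min\{1,\psi_j\}$ and $X=\sum_{j\in\Span(\theta)\cap J_0}x_j$. Each flaw lies in $J_0$ independently with probability $2^{-K}$, so $\E\,2^X\le\prod_{j\in\Span(\theta)}(1+2^{-K}x_j)\le e^n$. Hence $X\le L/2$ except with probability $e^n2^{-32n}$. Since $1+\psi_j\le\kappa^{2x_j}$, the initial state and $J_0$ then form a light pair.

\medskip\noindent{\bf A round from a light pair.}
Use~\eqref{eq:short} with $t=\lceil2L\ln\kappa/(\delta+\eta)\rceil$ and~\eqref{eq:few} with $h=L/4$. Except with probability $2\cdot2^n\kappa^{-L}\le2^{-62n}$, the round makes fewer than $t$ steps and leaves fewer than $L/4$ flaws of $J$ present. This holds conditionally on the sets $J_k$ and on the earlier rounds.

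\medskip\noindent{\bf Passing to the next set.}
Fix $\tau\in\Omega$ and $k<K$. Given any $J_{k+1}$ with $|U(\tau)\cap J_{k+1}|>L$, Hoeffding's inequality shows that $|U(\tau)\cap J_k|<L/4$ has probability at most $e^{-L/8}$. So, except with probability $K2^ne^{-8n}$, the following holds for \emph{all} $\tau$ and $k$: if $|U(\tau)\cap J_k|<L/4$, then $|U(\tau)\cap J_{k+1}|\le L$, and hence $(\tau,J_{k+1})$ is light.

\medskip
As $K\le2^n$, the exceptional probabilities add up to less than $2^{-2n}$. Outside the exceptional events, induction shows that each of the $K$ rounds makes fewer than $t$ steps, and that the final state forms a light pair with $J_K=[m]$. \qed

\subsection{Proof of Theorem~\ref{thm:both}}

From the state produced by Theorem~\ref{thm:sparse} we have $T_0\le n+64n\log_2\kappa$. Thus Theorem~\ref{thm:main} applies with $s=2n$ and $N=68n\log_2\kappa$. Add the two step counts and the two failure probabilities. The last sentence of the theorem follows from Proposition~\ref{prop:priority}. \qed

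\subsection{Proof of Theorem~\ref{thm:shearer}}

Use a priority mechanism. In Appendix~\ref{sec:shearer} we prove~\eqref{eq:round} with $1+\psi_j=1/\delta$ for all $j$. Hence the conclusion of Theorem~\ref{thm:sparse} holds with $\kappa=1/\delta$. After {\sc Sparsify}, execute one round on $[m]$ with $\eta=0$. This round can only end at a flawless state. By~\eqref{eq:short}, it does so within $O(\frac n\delta\log\frac1\delta)$ steps except with probability $2^{-2n}$. \qed

\section{Proof of Theorem~\ref{thm:lower}}

We give one instance for each of the two terms, and the theorem follows by taking the instance for the larger term. Each instance has a single flawless state $*$. We specify $\mu$ up to normalization, which does not affect the charges.

\subsection{The Cost of Many Flaws}\label{sec:many}

Let $k=\lfloor n/700\rfloor$, $a=2^{42}$, $b=4a$ and $D=\min\{k-1,\lfloor\log_{4b}(m/4k)\rfloor\}$. Take a plane forest with $4k$ roots and levels $0,\ldots,D$, in which every node of level less than $D$ has $4b$ children, indexed by the pairs $(x,y)\in[4]\times[b]$. The flaws are the $4k(4b)^D\le m$ leaves.

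For a set $A$ of nodes, let $\bar A$ consist of $A$ and all its ancestors. The flawed states are the sets $A$ of nodes on a common level such that $2k<|A|\le4k$, $|\bar A|\le9k$, and no two children of a node that have the same first index $x$ both lie in $\bar A$. A leaf is present in $A$ if it lies in the subtree of a node of $A$. The initial state is the set of roots.

To address leaf $i$, delete from $A$ the node whose subtree contains $i$. If more than $2k$ nodes remain, they form the new state. If $2k$ remain and the level is $D$, move to $*$. Otherwise \emph{descend}, as follows. Split the $2k$ nodes into a left half and a right half. The closures of the two halves meet only in ancestors of the last node of the left half, so they share at most $D+1\le k$ nodes. Hence some half $B$ has $|\bar B|\le5k$, and we take the first such half. For each node of $B$ and each $x\in[4]$, choose the child $(x,y)$ with $y$ uniform and independent. These $4k$ children form the new state, whose closure has at most $9k$ nodes.

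A step removes the flaw addressed and creates none, so we may take $\Gamma(i)=\{i\}$. Every trajectory from the initial state to $*$ has exactly $2k(D+1)=\Omega(n\log m)$ steps.

Put $\mu(A)=a^{|A|}b^{-|\bar A|}$, and let $\mu(*)$ be four times the total mass of the flawed states. The \emph{shape} of $A$ is obtained from $\bar A$ by forgetting all second indices. It is described by one bit per root of the forest and four bits per node of $\bar A$, so there are at most $2^{40k}$ shapes. At most $b^{|\bar A|}$ states have the same shape as $A$. The total mass is therefore at most $5\cdot2^{40k}a^{4k}$, while every state has mass at least $b^{-9k}$. After normalization, $\mu\ge2^{-604k-3}\ge2^{-n}$.

We claim that $\gamma_i\le1/4$ for every $i$. There are three kinds of target state $\tau$ to check.
\begin{itemize}
\item For $\tau=*$ the bound follows from the choice of $\mu(*)$.
\item If $|\tau|<4k$, then $\tau$ and $i$ determine the previous state $A$. We have $|A|=|\tau|+1$ and $|\bar A|\ge|\bar\tau|+1$, so $\mu(A)/\mu(\tau)\le a/b=1/4$.
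\item If $|\tau|=4k$, then $\tau$ can only be entered by descending, and $B$ must be its set of parents. A previous state $A$ has $|A|=2k+1$ and $\bar A\supseteq\bar B$, and it moves to $\tau$ with probability $b^{-4k}$. At most $b^{|\bar A|-|\bar B|}$ such states have any given shape. So the flow into $\tau$ is at most $2^{40k}a^{2k+1}b^{-|\bar B|-4k}$. As $\mu(\tau)=a^{4k}b^{-|\bar B|-4k}$, the ratio is at most $2^{40k}a^{-k}\le1/4$.
\end{itemize}
With $\psi_i=1$, the general LLL condition holds with slack $1/2$, and hence with slack $\delta$.

\subsection{The Cost of Small Slack}

Here the present flaws form a critical branching population, which a Doob transform keeps between $1$ and $h-1$. Let $c>0$ be a small absolute constant, and put
\[
h=\lfloor cn/\log_2n\rfloor\enspace ,\qquad K=\lfloor cn/(\delta+h^{-2})\rfloor\enspace .
\]
Choose a prime $d\in[n^5,2n^5]$, and let $G$ be the incidence graph of the points and the non-vertical lines of $\mathbb F_d^2$. It is bipartite and $d$-regular, and two vertices have at most one common neighbor. Its $2d^2\le n^{11}$ vertices are the flaws. Write $N(i)$ for the neighbors of $i$, and put
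\[
\Gamma(i)=N(i)\cup\{i\}\enspace ,\qquad \psi_i=\psi=\frac1{d-1}\enspace ,\qquad \gamma_*=\frac{(1-\delta)\psi}{(1+\psi)^{d+1}}\enspace .
\]
The general LLL condition with slack $\delta$ then says that $\gamma_i\le\gamma_*$ for all $i$.

Let $\omega=\pi/h$. Let $g(y)=\sin(\omega y)$ for $0\le y\le h$, and $g(y)=0$ for $y>h$. Let $\Delta+1$ be binomial with parameters $d$ and $1/d$, so that $\E\Delta=0$, $\E\Delta^2\le1$ and $\E|\Delta|^3=O(1)$. For all $y\ge0$ we have $g(y)\ge\sin(\omega y)-\mathbf 1_{y>2h}$. Hence, for integers $1\le p<h$,
\begin{equation}\label{eq:sine}
\bar g(p):=\E\,g(p+\Delta)\ge\left(1-\frac{\omega^2}2\right)g(p)-\left(\frac{\omega^3}6+\frac1{h^3}\right)\E|\Delta|^3\ge\left(1-\frac{C_0}{h^2}\right)g(p)\enspace ,
\end{equation}
where $C_0$ is an absolute constant and the last step uses $g(p)\ge2/h$.

The flawed states are the pairs $(P,k)$, where $P$ is an independent set of $G$ with $1\le|P|<h$, and $0\le k<K$. The flaws present in $(P,k)$ are the elements of $P$. To address $i\in P$, move to $*$ if $k=K-1$. Otherwise choose $S\subseteq N(i)$ with probability
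\[
\frac{\psi^{|S|}}{(1+\psi)^d}\cdot\frac{g(|P|-1+|S|)}{\bar g(|P|)}\enspace ,
\]
and let $P'=(P\setminus\{i\})\cup S$. The union is disjoint, so $1\le|P'|<h$. Move to $(P',k+1)$ if $P'$ is independent, and to $*$ if it is not. The sets $\Gamma(i)$ define a causality digraph for these transitions.

Put $\mu(P,k)=\beta^k\psi^{|P|}g(|P|)$, where $\beta=(1+\psi)/\big((1-\delta)(1-C_0/h^2)\big)$. Let $\mu(*)$ be $1/\gamma_*$ times the total mass of the flawed states, which takes care of the flow into $*$. Given $i$, the only possible predecessor of $(P',k+1)$ is $(P,k)$ with $P=(P'\setminus N(i))\cup\{i\}$. By~\eqref{eq:sine},
\[
\frac{\mu(P,k)\,\rho_i\big((P,k),(P',k+1)\big)}{\mu(P',k+1)}=\frac{\psi}{\beta(1+\psi)^d}\cdot\frac{g(|P|)}{\bar g(|P|)}\le\gamma_*\enspace .
\]
Thus $\gamma_i\le\gamma_*$. There are at most $K(2d^2)^h$ flawed states, their masses lie between $2\psi^h/h$ and $\beta^K$, and $\ln\beta=O(\delta+h^{-2})$. After normalization,
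\[
\log_2(1/\mu)=O(K\ln\beta+h\log d+\log n)=O(cn)\enspace ,
\]
which is at most $n$ if $c$ is small enough.

Start from $(\{i_0\},0)$ for any flaw $i_0$. Whichever $i\in P$ is addressed, at most $h$ elements of $N(i)$ have a neighbor in $P\setminus\{i\}$. By symmetry, each of them lies in $S$ with probability $\E|S|/d\le h/d$. Since $N(i)$ is independent, $P'$ fails to be independent with probability at most $h^2/d$, whatever the history. So every mechanism makes $K=\Omega(\min\{n/\delta,\ n^3/\log^2n\})$ steps with probability at least $1-Kh^2/d=1-o(1)$. Note that only one flaw is present initially, so $T_0\le n+1$. \qed

\appendix

\section{Mapping Runs to Forests}\label{sec:forests}

\subsection{Forests of a Priority Mechanism (Proposition~\ref{prop:priority})}\label{sec:priority}

The decoding below follows that of the Break Forests in~\cite{AI}. The difference is that a step is attributed to its latest \emph{potential} cause, in the spirit of the stable set sequences of~\cite{KS,HV}.

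Let the first $t$ steps be $\sigma_1\xrightarrow{w_1}\cdots\xrightarrow{w_t}\sigma_{t+1}$. The parent $p(v)$ of step $v$ is the largest $r<v$ with $w_v\in\Gamma(w_r)$. If there is no such $r$, then $v$ is a root and we set $p(v)=0$. Say that $v$ is \emph{pending} at time $r$ if $p(v)<r\le v$.

If $p(v)<r<v$, then $w_v\notin\Gamma(w_r)$, so $w_v\in U(\sigma_{r+1})$ implies $w_v\in U(\sigma_r)\setminus\{w_r\}$. Backward induction from $r=v$ now gives two facts.
\begin{itemize}
\item The label of a step pending at time $r$ is present in $\sigma_r$.
\item If $v<v'$ are pending at the same time, then $w_{v'}\notin\Gamma(w_v)\cup\{w_v\}$, because $v'$ is pending at time $v$.
\end{itemize}
So the steps pending at time $r$ have distinct labels, which form a set $P_r\in\Ind(U(\sigma_r))$.

The roots are pending at time $1$, and the children of $r$ are pending at time $r+1$. This proves items~1 and~2 of Definition~\ref{def:trace}. A parent precedes its child, so stamps do not decrease along edges. The vertices that wait through round $k$ are all pending at the first step $r$ made after that round, and $\sigma_r$ is the state in which round $k$ ended. This proves item~\ref{it:wait}.

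For item~\ref{it:inj}, suppose that we have located steps $1,\ldots,r-1$ in the forest. The vertices pending at time $r$ are the remaining vertices that are roots or whose parents have been located. Step $r$ is one of them and has the least stamp among them, say $k$. Every other pending vertex with stamp $k$ carries a flaw that is present in $\sigma_r$. That flaw has not been postponed in round $k$, since it is addressed later in that round. Hence step $r$ is the pending vertex with stamp $k$ whose label is greatest. \qed

\subsection{Shearer's Criterion (Theorem~\ref{thm:shearer})}\label{sec:shearer}

We prove~\eqref{eq:round} with $1+\psi_j=1/\delta$. The polynomial identities involved are standard~\cite{KS,HV}.

For $j\in A$ we have $Q_A=Q_{A\setminus\{j\}}-p_jQ_{A\setminus\Gamma(j)}$, and the two polynomials $Q$ on the right do not involve $p_j$. So decreasing a coordinate preserves Shearer's criterion. From now on evaluate every $Q_A$ at $p=\gamma/(1-\delta)$. The criterion holds at $p$, and it still holds if $p_j$ is raised to $p_j/(1-\delta)$. Thus $p_jQ_{A\setminus\Gamma(j)}\le(1-\delta)Q_{A\setminus\{j\}}$, that is,
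\begin{equation}\label{eq:ratio}
Q_A\ge\delta\,Q_{A\setminus\{j\}}\enspace .
\end{equation}
Write $\Gamma(S)=\bigcup_{j\in S}\Gamma(j)$. For $B\subseteq A$,
\begin{equation}\label{eq:incl}
\sum_{S\in\Ind(B)}p(S)\,Q_{A\setminus\Gamma(S)}=\sum_{I\in\Ind(A)}p(I)\sum_{S\subseteq I\cap B}(-1)^{|I|-|S|}=Q_{A\setminus B}\enspace .
\end{equation}
For independent $P$ let $V(P)=p(P)\,Q_{[m]\setminus\Gamma(P)}/Q_{[m]}>0$, so that $V(\emptyset)=1$. For $i\in P$, identity~\eqref{eq:incl} with $A=[m]\setminus\Gamma(P\setminus\{i\})$ and $B=A\cap\Gamma(i)$ yields
\[
V(P)=p_i\sum_{S\in\Ind(B)}V\big((P\setminus\{i\})\cup S\big)\enspace .
\]

Consider $W\in\mathcal W(\sigma,J)$ and its sets $P_1,\ldots,P_{|W|+1}=\emptyset$ from Appendix~\ref{sec:priority}. All steps lie in one round, so $w_r$ is the greatest element of $P_r$. Moreover, $P_{r+1}$ is one of the sets in the last sum, for $P=P_r$ and $i=w_r$. By induction on the maximum length, the sequences with $P_1=P$ have total $p$-weight at most $V(P)$. With $U=U(\sigma)\cap J$, we conclude from~\eqref{eq:incl} and~\eqref{eq:ratio} that
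\[
\sum_{W\in\mathcal W(\sigma,J)}p(W)\le\sum_{P\in\Ind(U)}V(P)=\frac{Q_{[m]\setminus U}}{Q_{[m]}}\le\delta^{-|U|}\enspace .
\]
This is~\eqref{eq:round}. \qed

\section{Examples}\label{sec:examples}

\noindent{\bf Zero slack.}
Place four items on each of the levels $1,\ldots,\ell$. Let $P$ be a set of items and let $i\in P$ lie on its lowest occupied level $l$. To \emph{expand} $i$, delete it and, if $l>1$, add a uniformly random subset of level $l-1$. Starting from one item on level $\ell$, the expected number of expansions needed to reach $\emptyset$ is $2^\ell-1$. Let $\psi_i=1$, and let $\List(i)$ consist of all subsets of the level below $i$. The outcome of an expansion, together with $i$, determines $P$. So in both of the following instances~\eqref{eq:cond} holds with $\delta=0$, $\kappa=2$ and $T_0=O(\ell)$.
\begin{itemize}
\item Let $\mu$ be uniform on all sets of items, and order the items with lower levels first. Let $f_i$ consist of the sets whose first item is $i$, and address it by expanding $i$. There is never a choice of flaw. The walk is traceable, each step being the child of the step that created its item, and it takes exponential expected time. So Theorem~\ref{thm:main} fails for mechanisms that are merely traceable.
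\item Let $f_i=\{P:i\in P\}$ and add a flawless state $*$ of measure $16/17$, the other states being equally likely. Addressing $i$ expands it if it lies on the lowest occupied level, and leads to $*$ otherwise. The lists now come from a causality digraph, so Theorem~\ref{thm:main} applies. Without postponement, giving priority to lower levels takes exponential expected time.
\end{itemize}

\noindent{\bf Many flaws.}
Let $\Omega=\{0,\ldots,m\}$ and $f_j=\{j,\ldots,m\}$, and start at $m$. In both of the following instances $\gamma_j\le1$ and $n=O(\log m)$. Selecting the largest present flaw is traceable with $\Roots=2^{U(\sigma)}$ and $\List(j)=\{\emptyset\}$, so the weights $\psi_j=2$ give slack $1/2$.
\begin{itemize}
\item Let $\mu$ be uniform, and let every step decrease the state by one. All mechanisms need $m$ steps, so Theorem~\ref{thm:both} also fails for mechanisms that are merely traceable.
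\item Let $\mu(0)=1/2$, the other states being equally likely. Addressing $j$ leads from state $j$ to $j-1$, and from larger states to $0$. The empty digraph is a causality digraph, so Theorem~\ref{thm:both} gives $O(\log^2m)$ steps. Always selecting the largest flaw takes $m$ steps.
\end{itemize}

\noindent{\bf Large weights.}
Let $\mu$ be uniform on $\{0,\ldots,m\}$, let $f_j=\{j\}$, and let every step draw a fresh uniform state. For the complete causality digraph, the cluster expansion condition holds with $\psi_j=1$, $\delta=0$, $\kappa=m+1$ and $T_0=O(\log m)$. From a flawed state the expected number of steps is $m+1$. So the factor $\kappa$ in Theorem~\ref{thm:main} cannot be replaced by $\kappa^{1-\epsilon}$ for any fixed $\epsilon>0$.

Finally, let $0<\delta\le1/4$, and modify the instance of Section~\ref{sec:many} so that each step leaves the state unchanged with probability $1-4\delta$. Then $\gamma_i\le1-3\delta<(1-\delta)^2$. The causality digraph has only loops, so the hypothesis of Theorem~\ref{thm:shearer} holds. Every mechanism makes $\Omega(\frac n\delta\log m)$ steps with probability at least $1/2$, for $n^{11}\le m\le2^n$.

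\end{document}
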